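\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Van}{Van}

\title{Long Minimum Storage Regenerating Codes\\over Fields of Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed-form construction of minimum storage regenerating (MSR) codes is given for every length $n$, dimension $k$ and repair degree $d$ with $k<d<n$. Let $s=d-k+1$ and $m=\lceil n/(s+1)\rceil$. The codes have sub-packetization $s^m$, repair every node from any $d$ others, and exist over every field with more than $(4s-2)m$ elements, a bound linear in $n$ uniformly in $s$. For $d=n-1$, more than $2sm$ elements suffice. The field size guaranteed by earlier work at this sub-packetization is about $sn+s2^{s-1}$. The exponentially many determinants behind the last term are shown here to be nonzero by one argument about symmetric bivariate polynomials.

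For $d=n-1$, among codes that satisfy the subspace condition and have as many access-optimal nodes as possible, these codes repair the largest number of nodes, and their field size is optimal up to a constant factor. Finally, over large fields and for $m\ge2$, sub-packetization below $s^m$ is obtained for all but three residues of $n$ modulo $s+1$, in the best case by a factor of $\sqrt s$.
\end{abstract}

\section{Introduction}\label{sec:intro}
In a distributed storage system a file of $k\ell$ symbols from a finite field $\bF_q$ is encoded into $n$ nodes of $\ell$ symbols each. The number $\ell$ is the \emph{sub-packetization}, and $r=n-k$ is the number of \emph{parities}. The code is \emph{MDS} if every $k$ nodes determine the file. A lost node is rebuilt from data sent by $d$ \emph{helpers}, where $k<d<n$. Put
\[
s\triangleq d-k+1,\qquad\text{so that}\quad 2\le s\le r .
\]
Dimakis et al.~\cite{dimakis} showed that the helpers in an MDS code must send at least $\ell/s$ symbols each on average. An MDS code in which every node can be rebuilt exactly from any $d$ others, each sending $\ell/s$ symbols, is an $(n,k,d)$ \emph{minimum storage regenerating} (MSR) code. Some works ask this only of the $k$ systematic nodes. All codes and repair schemes in this paper are linear.

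We are concerned with the following features of such codes.
\begin{enumerate}
\item \textbf{Sub-packetization.} For $d=n-1$, Wang, Tamo and Bruck~\cite{WTB} repair $k=(r+1)m$ systematic nodes with $\ell=r^m$. Codes with this relation between length and sub-packetization are called \emph{long}. Repair of all nodes with $\ell=s^{\lceil n/(s+1)\rceil}$ was obtained in~\cite{WLHY} for $s=2$, and by Li, Wang, Hu and Ye~\cite{LWHY} for all $s$. For fixed $r$ and large $n$ this is the smallest value we know of. When $d/s$ is small or $n$ is much larger than $d$, product-matrix codes and their multilinear extensions~\cite{RSK,DW,KWang} can do better. Alrabiah and Guruswami~\cite{AG} proved that $\ell\ge\exp(\Omega(k/r))$ for $d=n-1$.
\item \textbf{Access.} A node is \emph{access-optimal} if, during its repair, the helpers read only the symbols they send. Tamo, Wang and Bruck~\cite{TWB} showed that for $d=n-1$, under the subspace condition of Section~\ref{sec:subspace}, at most $r\log_r\ell$ nodes are access-optimal. Long codes have this many, and repair $\log_r\ell$ further nodes with optimal bandwidth.
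\item \textbf{Field size.} Raviv, Silberstein and Etzion~\cite{RSE} sought the smallest fields that support access-optimal codes and long codes. They treated two and three parities, and their long code with three parities uses a field of size above $42m$. The codes of~\cite{WTB} use $2m+1$ elements for $r=2$, but a field exponential in $m$ for general $r$, and~\cite{AG} asked whether this can be reduced. The bound of~\cite{LWHY} is about $sn+s2^{s-1}$. It is linear in $n$ for fixed $s$ and exponential in $n$ when $s$ is proportional to $n$. Other constructions with polynomial field size, such as~\cite{YB1,YB2,LTS}, have larger sub-packetization.
\end{enumerate}

Our main result, Theorem~\ref{thm:main}, gives long MSR codes for all $n,k,d$ over every field with at least $4(n+s)$ elements. The eigenvalues that define the code are given by a formula, and no search is involved. Theorem~\ref{thm:bounds} shows that for $d=n-1$ little room is left, as long as the access-optimal nodes are kept: for fixed $r$ and large $m$, the field size is within a factor $1+2/r+o(1)$ of the smallest possible. Theorem~\ref{thm:smaller} shows that $s^{\lceil n/(s+1)\rceil}$ is in general not the least sub-packetization. Tables~\ref{table:all} and~\ref{table:sys} compare the parameters.

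The central question about these codes is whether $k\le(r+1)\log_r\ell+O(1)$ always holds for $d=n-1$, as conjectured in~\cite{AG}. We do not settle it. Theorem~\ref{thm:bounds} confirms it only under a hypothesis on access, and the savings in Theorem~\ref{thm:smaller} do not change the exponential growth rate.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
code & $d$ & $\ell$ & sufficient field size\\ \hline\hline
\cite{YB1} & any & $s^n$ & $q\ge sn$\\ \hline
\cite{LTS} & any & $s^{\lceil n/2\rceil}$ & $q>s\lceil n/2\rceil$, $\gcd(s,q-1)=1$\\ \hline
\cite{YB2} & $n-1$ & $s^{\lceil n/s\rceil}$ & $q\ge s\lceil n/s\rceil$\\ \hline
\cite{LWHY} & any & $s^m$ & $q\ge s(s+1)m+s2^{s-1}$\\ \hline
Theorem~\ref{thm:main} & any & $s^m$ & $q>(4s-2)m$\\ \hline
Theorem~\ref{thm:main} & $n-1$ & $s^m$ & $q>2sm$\\ \hline
\end{tabular}
\caption{Codes that repair all nodes, with $m=\lceil n/(s+1)\rceil$.}\label{table:all}
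\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & $r$ & field size\\ \hline\hline
\cite{WTB} & $2$ & $q\ge 2m+1$\\ \hline
\cite{WTB} & any & $q>k^{r-1}r^{m-1}$\\ \hline
\cite{RSE} & $3$ & $q>42m+O(1)$, $3\mid q-1$\\ \hline
Corollary~\ref{cor:sys} & any & $q\ge 2rm+r$\\ \hline
Corollary~\ref{cor:sys} & any & $q\ge (r+2)m+r$, $(r+2)\mid q-1$\\ \hline
necessary (Theorem~\ref{thm:bounds}) & any & $q\ge rm+1$\\ \hline
\end{tabular}
\caption{Codes with $d=n-1$ and $\ell=r^m$ that repair $k=(r+1)m$ systematic nodes, $rm$ of them with optimal access.}\label{table:sys}
\end{table}

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the algebraic form of the repair problem. Section~\ref{sec:tech} describes the matrices we use and proves the lemma on which the construction rests. The codes are built in Section~\ref{sec:construction}, and the matching bounds are in Section~\ref{sec:bounds}. Section~\ref{sec:smaller} reduces the sub-packetization at the cost of a larger field.

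\section{Preliminaries}\label{sec:prelim}
\subsection{Block Vandermonde Matrices - Background and Notation}
We write $[t]=\{1,\ldots,t\}$, and $\otimes$ denotes the Kronecker product. Nodes store column vectors. Subspaces consist of row vectors, and a matrix of full row rank is identified with its row space.

For a list $\cM=(M_1,\ldots,M_t)$ of square matrices of one size, let
\[
\Van(\cM)\triangleq\begin{pmatrix}I&\cdots&I\\ M_1&\cdots&M_t\\ \vdots&&\vdots\\ M_1^{t-1}&\cdots&M_t^{t-1}\end{pmatrix}.
\]
The list is \emph{nonsingular} if $\Van(\cM)$ is invertible. The empty list counts as nonsingular, and a list of distinct scalars is nonsingular.

For a polynomial $P(x)=\sum_eP_ex^e$ with matrix coefficients, put $P(M)\triangleq\sum_eP_eM^e$. For another such polynomial $Q$ we have $(QP)(M)=\sum_eQ_eP(M)M^e$. Hence
\begin{equation}\label{eq:rightfactor}
P(M)=0\quad\Longrightarrow\quad (QP)(M)=0 .
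\end{equation}

\subsection{The Subspace Condition}\label{sec:subspace}
A code is given by $\ell\times\ell$ matrices $A_{j,e}$ and the parity checks
\begin{equation}\label{eq:checks}
\sum_{j=1}^nA_{j,e}C_j=0,\qquad e=0,\ldots,r-1,
\end{equation}
where $C_j\in\bF_q^\ell$ is the content of node $j$. It is an MDS code of dimension $k\ell$ if and only if every $r$ block columns of~\eqref{eq:checks} form an invertible matrix. For $d=n-1$, the usual sufficient condition for optimal repair~\cite{TWB,WTB,RSE} takes the following form.

\begin{definition}\label{def:subspace}
A set $J$ of nodes of an MDS code satisfies the \emph{subspace condition} if each $j\in J$ has a \emph{repair subspace} $S_j\subseteq\bF_q^\ell$ of dimension $\ell/r$ with these properties.
\begin{description}
\item[Invariance:] $S_jA_{i,e}\subseteq S_j$ for every node $i\ne j$ and every $e$.
\item[Independence:] $S_jA_{j,0}+\cdots+S_jA_{j,r-1}=\bF_q^\ell$.
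\end{description}
\end{definition}

To repair $j\in J$, each node $i\ne j$ sends $S_jC_i$. By invariance and~\eqref{eq:checks} these vectors determine every $S_jA_{j,e}C_j$, and by independence they determine $C_j$. Node $j$ is access-optimal when $S_j$ is spanned by unit vectors.

\section{Our Techniques}\label{sec:tech}
Let $Z=\{0,1,\ldots,s\}$. Let $u_1,\ldots,u_s$ be the unit row vectors of $\bF_q^s$, and let $u_0=-(u_1+\cdots+u_s)$. These $s+1$ vectors sum to zero and any $s$ of them form a basis. We call them a \emph{simplex}.

A \emph{labelling} assigns an element $\lambda_{a,b}\in\bF_q$ to each arc $(a,b)$, $a\ne b$, of the complete directed graph on $Z$. It defines diagonalizable $s\times s$ matrices $M_0,\ldots,M_s$ by
\begin{equation}\label{eq:M}
u_bM_a=\lambda_{a,b}\,u_b\qquad\text{for all }b\ne a .
\end{equation}
Matrices of this shape underlie the long codes of~\cite{WTB,RSE,LWHY}. Li et al.~\cite{LWHY} reduced the MDS property to local conditions, namely that every sublist of $(M_0,\ldots,M_s)$ is nonsingular. Choosing labels that avoid the zeros of these $2^{s+1}-1$ determinants is the source of the exponential term in their field size. They also use a different label on every arc, which is the source of the factor $s$.

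Our contribution is a family of labellings for which all the local conditions hold automatically, and in which labels may be reused.

\begin{definition}\label{def:labelling}
A labelling is \emph{proper} if at every vertex the $s$ outgoing arcs have distinct labels and the $s$ incoming arcs have distinct labels. It is \emph{strong} if at every vertex all $2s$ arcs have distinct labels. It is a \emph{product labelling} if there are distinct nonzero elements $\alpha_0,\ldots,\alpha_s$, a nonzero element $\delta$, and a nonzero element $g$ of order greater than $s$, such that
\[
\{\lambda_{a,b},\lambda_{b,a}\}=\{\delta\alpha_a\alpha_b,\ g\delta\alpha_a\alpha_b\}\qquad\text{for all }a\ne b .
\]
\end{definition}

A local condition will turn out to say that certain polynomials, which agree in pairs at prescribed points, must coincide. The next lemma proves this for product labellings. The use of two symmetries is modelled on data reconstruction in product-matrix codes~\cite{RSK}.

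\begin{lemma}\label{lem:agree}
Fix a product labelling and a set $B\subseteq Z$ of size $t\ge1$. Let $p_a$, $a\in B$, be polynomials of degree less than $t$ such that $p_a(\lambda_{a,b})=p_b(\lambda_{a,b})$ for every ordered pair of distinct $a,b\in B$. Then all the $p_a$ are equal.
\end{lemma}
\begin{proof}
Interpolation in $y$ gives a polynomial $F(y,z)=\sum_{v,w=0}^{t-1}F_{v,w}\,y^vz^w$ such that
\[
F(\alpha_a,z)=p_a(\delta\alpha_az)\qquad\text{for all }a\in B .
\]
The polynomials $p_a$ and $p_b$ agree at both $\delta\alpha_a\alpha_b$ and $g\delta\alpha_a\alpha_b$. Hence
\[
F(\alpha_a,\alpha_b)=F(\alpha_b,\alpha_a)\qquad\text{and}\qquad F(\alpha_a,g\alpha_b)=F(\alpha_b,g\alpha_a)
\]
for all $a,b\in B$, the case $a=b$ being trivial. A polynomial of degree less than $t$ in each variable is determined by its values on a $t\times t$ grid. So both $F(y,z)$ and $F(y,gz)$ are symmetric in $y$ and $z$, that is,
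\[
F_{v,w}=F_{w,v}\qquad\text{and}\qquad g^wF_{v,w}=g^vF_{w,v}.
\]
For $v\ne w$ we have $0<|v-w|\le s$, so $g^v\ne g^w$ and $F_{v,w}=0$. Thus $F(y,z)=f(yz)$ for some polynomial $f$, and $p_a(x)=f(x/\delta)$ for every $a\in B$.
\end{proof}

\section{Construction of Long MSR Codes}\label{sec:construction}
\subsection{A Code from One Simplex}
\begin{lemma}\label{lem:one}
For a proper product labelling, the list $(M_a)_{a\in B}$ is nonsingular for every $B\subseteq Z$.
\end{lemma}
\begin{proof}
Let $t=|B|\ge1$, and let $w_0,\ldots,w_{t-1}\in\bF_q^s$ be row vectors with $\sum_ew_eM_a^e=0$ for all $a\in B$. We must show that they vanish. Since the $u_b$ span $\bF_q^s$, we can write
\[
\sum_{e=0}^{t-1}w_ex^e=\sum_{b\in Z}p_b(x)\,u_b
\]
with scalar polynomials $p_b$ of degree less than $t$. As $\sum_bu_b=0$, the right side equals $\sum_{b\ne a}(p_b(x)-p_a(x))u_b$ for every $a$. By~\eqref{eq:M},
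\[
0=\sum_ew_eM_a^e=\sum_{b\ne a}\bigl(p_b(\lambda_{a,b})-p_a(\lambda_{a,b})\bigr)u_b\qquad(a\in B).
\]
The vectors $u_b$, $b\ne a$, are independent, so $p_a(\lambda_{a,b})=p_b(\lambda_{a,b})$ for all $a\in B$ and $b\in Z\setminus\{a\}$.

By Lemma~\ref{lem:agree}, the $p_a$ with $a\in B$ equal a single polynomial $p$. For $b\notin B$, the difference $p_b-p$ vanishes at the $t$ labels $\lambda_{a,b}$, $a\in B$. These are distinct because the arcs all enter $b$. Hence $p_b=p$ as well, and $\sum_ew_ex^e=p(x)\sum_bu_b=0$.
\end{proof}

\subsection{A Code from Several Simplices}
Different simplices are placed in different tensor factors. The next two lemmas are a version of the local-to-global reduction of~\cite{LWHY}. We prove them with monic matrix polynomials, a standard tool~\cite{GLR}.

\begin{lemma}\label{lem:annihilator}
Let $\cM$ be a nonsingular list of $t$ matrices. There is a matrix polynomial $P$ of degree $t$ with leading coefficient $I$ such that $P(M)=0$ for all $M\in\cM$. Moreover, $P(\lambda)$ is invertible for every scalar $\lambda$ that is not an eigenvalue of a matrix in $\cM$.
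\end{lemma}
\begin{proof}
For $t=0$ take $P=I$. Otherwise the lower coefficients are the solution of
\[
(P_0,\ldots,P_{t-1})\Van(\cM)=-(M^t)_{M\in\cM}.
\]
Suppose that $P(\lambda)v=0$ for a column vector $v$. Since $\Van(\cM)$ is invertible, there are vectors $v_M$ with
\begin{equation}\label{eq:vM}
\sum_{M\in\cM}M^ev_M=\lambda^ev
\end{equation}
for $0\le e<t$. We also have $\sum_MP(M)v_M=0=P(\lambda)v$, and $P_t=I$, so~\eqref{eq:vM} holds for $e=t$ too. Subtracting $\lambda$ times equation $e$ from equation $e+1$ gives $\sum_MM^e(M-\lambda I)v_M=0$ for $0\le e<t$. Hence $(M-\lambda I)v_M=0$ for all $M$. If $\lambda$ is not an eigenvalue, then every $v_M$ is zero, and so is $v$.
\end{proof}

\begin{lemma}\label{lem:tensor}
For $i\in[h]$, let $\cM_i$ be a nonsingular list of $\ell_i\times\ell_i$ matrices that are diagonalizable over $\bF_q$. Suppose that matrices from different lists have no common eigenvalue. For $M\in\cM_i$, let $\widehat M$ act as $M$ on the $i$th factor of $\bF_q^{\ell_1}\otimes\cdots\otimes\bF_q^{\ell_h}$ and as the identity on the other factors. Then the list of all the $\widehat M$ is nonsingular.
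\end{lemma}
\begin{proof}
Let $t_i$ be the length of $\cM_i$ and let $t=\sum_it_i$. Suppose that $\sum_M\widehat M^eC_M=0$ for $0\le e<t$, where the sum runs over all the lists. Then
\begin{equation}\label{eq:Q}
\sum_MQ(\widehat M)C_M=0
\end{equation}
for every matrix polynomial $Q$ of degree less than $t$.

Let $\widehat P_i$ be the polynomial of Lemma~\ref{lem:annihilator} for $\cM_i$, with its coefficients acting on the $i$th factor. These polynomials commute with one another. Fix $i$, put $R=\prod_{i'\ne i}\widehat P_{i'}$, and take $Q=x^eR$ with $0\le e<t_i$. By~\eqref{eq:rightfactor}, $Q(\widehat M)=0$ for $M\in\cM_{i'}$, $i'\ne i$. For $M\in\cM_i$, the coefficients of $R$ commute with $\widehat M$. So~\eqref{eq:Q} becomes
\[
\sum_{M\in\cM_i}\widehat M^e\,R(\widehat M)C_M=0,\qquad 0\le e<t_i .
\]
Since $\cM_i$ is nonsingular, $R(\widehat M)C_M=0$ for every $M\in\cM_i$.

On the eigenspace of $\widehat M$ for an eigenvalue $\lambda$, the matrix $R(\widehat M)$ acts as $R(\lambda)$. This matrix preserves the eigenspace and is invertible by Lemma~\ref{lem:annihilator}. The eigenspaces span the whole space, so $R(\widehat M)$ is invertible and $C_M=0$.
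\end{proof}

\begin{definition}\label{def:code}
Let $\lambda^{(1)},\ldots,\lambda^{(m)}$ be labellings, and let $M^{(i)}_a$ be the matrices~\eqref{eq:M} of $\lambda^{(i)}$. Put $\ell=s^m$, and for $(i,a)\in[m]\times Z$ let
\[
A_{i,a}\triangleq I_{s^{i-1}}\otimes M^{(i)}_a\otimes I_{s^{m-i}},\qquad
S_{i,a}\triangleq I_{s^{i-1}}\otimes u_a\otimes I_{s^{m-i}} .
\]
For $n\le(s+1)m$, take any $n$ of the pairs $(i,a)$ as nodes. The code is defined by
\begin{equation}\label{eq:code}
\sum_{(i,a)}A_{i,a}^e\,C_{i,a}=0,\qquad e=0,\ldots,r-1 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:code}
Let $\lambda^{(1)},\ldots,\lambda^{(m)}$ be proper product labellings, no two of which share a label. If $d<n-1$, suppose also that they are strong. Then~\eqref{eq:code} is an $(n,k,d)$ MSR code, in which each helper $j$ sends $S_{i,a}C_j$ for the repair of node $(i,a)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:one} and~\ref{lem:tensor}, any $r$ of the matrices $A_{i,a}$ form a nonsingular list. So the code is MDS.

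Let node $(i,a)$ fail, and let $D$ be the set of the $n-1-d=r-s$ surviving nodes that do not help. For $i'\ne i$, let $\bar A_{i',b}$ be $A_{i',b}$ with its $i$th tensor factor deleted. By~\eqref{eq:M} and $u_a=-\sum_{b\ne a}u_b$,
\begin{align*}
S_{i,a}A_{i',b}^e&=\bar A_{i',b}^e\,S_{i,a} &&(i'\ne i),\\
S_{i,a}A_{i,b}^e&=\bigl(\lambda^{(i)}_{b,a}\bigr)^eS_{i,a} &&(b\ne a),\\
S_{i,a}A_{i,a}^e&=-\sum_{b\ne a}\bigl(\lambda^{(i)}_{a,b}\bigr)^eS_{i,b}.
\end{align*}
Multiply~\eqref{eq:code} on the left by $S_{i,a}$. The terms of the helpers are known from what they send. There remain $r$ equations in $r$ unknown vectors of length $\ell/s$: the $s$ vectors $-S_{i,b}C_{i,a}$ with $b\ne a$, and the $r-s$ vectors $S_{i,a}C_j$ with $j\in D$.

The matrix of this system is block Vandermonde. Its list consists of the matrices $\bar A_{i',b}$ with $(i',b)\in D$, $i'\ne i$, together with scalar matrices. The scalars are the labels $\lambda^{(i)}_{a,b}$ of all arcs leaving $a$, and the labels $\lambda^{(i)}_{b,a}$ with $(i,b)\in D$. They are distinct: by properness if $D$ is empty, and because the labelling is strong otherwise. They are not labels of any other simplex. We may therefore treat them as a list of $1\times1$ matrices, and Lemmas~\ref{lem:one} and~\ref{lem:tensor} show that the system is invertible.

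This recovers $S_{i,b}C_{i,a}$ for all $b\ne a$. Since the $u_b$ with $b\ne a$ form a basis, these vectors determine $C_{i,a}$.
\end{proof}

\subsection{Construction of the Labellings}
It remains to find product labellings that use few labels. For $\sigma\in\{1,2\}$ and nonzero $g,\delta\in\bF_q$, let
\begin{equation}\label{eq:labels}
\lambda_{a,b}\triangleq\begin{cases}\delta g^{\sigma(a+b)}&\text{if }a<b,\\ \delta g^{\sigma(a+b)+1}&\text{if }a>b.\end{cases}
\end{equation}

\begin{example}
For $s=3$ and $\sigma=1$, the exponents of $g$ in $(\lambda_{a,b})$ are
\[
\begin{pmatrix}\cdot&1&2&3\\2&\cdot&3&4\\3&4&\cdot&5\\4&5&6&\cdot\end{pmatrix}.
\]
The entries of each row, and of each column, are distinct modulo $5$.
\end{example}

Put
\[
(N_1,w_1)\triangleq(s+2,\ 2s),\qquad (N_2,w_2)\triangleq(2s+2,\ 4s-2).
\]
Note that $w_\sigma\ge N_\sigma$, because $s\ge2$.

\begin{lemma}\label{lem:labels}
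If $g$ has order at least $N_\sigma$, then~\eqref{eq:labels} is a proper product labelling, and it is strong for $\sigma=2$. Its exponents lie in an interval of $w_\sigma$ consecutive integers.
\end{lemma}
\begin{proof}
The elements $\alpha_a=g^{\sigma a}$ are distinct and the order of $g$ exceeds $s$, so this is a product labelling.

Let $\sigma=1$. The arcs leaving $a$ have the exponents $a+1,\ldots,a+s$. The arcs entering $b$ have the exponents $b,\ldots,2b-1$ and $2b+2,\ldots,b+s+1$. In each case these are distinct integers in an interval of at most $s+2$ integers, so the labels are distinct.

Let $\sigma=2$. The arcs at $a$ have the exponents $2(a+b)$ and $2(a+b)+1$, $b\ne a$. These are distinct integers between $2a$ and $2a+2s+1$, so the labelling is strong.

All exponents lie between $1$ and $2s$ for $\sigma=1$, and between $2$ and $4s-1$ for $\sigma=2$.
\end{proof}

We can now state the main result.

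\begin{theorem}\label{thm:main}
Let $1\le k<d<n$, $s=d-k+1$ and $m=\lceil n/(s+1)\rceil$. Let $\sigma=1$ if $d=n-1$, and $\sigma=2$ otherwise. Suppose that one of the following holds.
\begin{enumerate}
\item $q>w_\sigma m$, that is, $q>2sm$ for $d=n-1$ and $q>(4s-2)m$ for $d<n-1$.
\item $q>Nm$ for some divisor $N\ge N_\sigma$ of $q-1$.
\end{enumerate}
Then there is an explicit $(n,k,d)$ MSR code over $\bF_q$ with sub-packetization $s^m$. All its nodes, except at most $m$, are access-optimal.
\end{theorem}
\begin{proof}
Let $\theta$ be a primitive element of $\bF_q$. Define $\lambda^{(i)}$ by~\eqref{eq:labels} with $\delta=\delta_i$, as follows.

In the first case take $g=\theta$ and $\delta_i=\theta^{(i-1)w_\sigma}$. The order of $g$ is $q-1\ge w_\sigma\ge N_\sigma$. The $m$ labellings use disjoint intervals of exponents within a range of $w_\sigma m\le q-1$ consecutive integers, so they share no label.

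In the second case take $g=\theta^{(q-1)/N}$ and $\delta_i=\theta^{i-1}$. Then $g$ has order $N$. Since $m\le(q-1)/N$, the labellings lie in distinct cosets of the group generated by $g$.

In both cases Lemmas~\ref{lem:labels} and~\ref{lem:code} give an MSR code. For $a\ne0$ the rows of $S_{i,a}$ are unit vectors, so node $(i,a)$ is access-optimal.
\end{proof}

For instance, a $(14,10,13)$ code with $\ell=64$ exists over $\bF_{19}$, whereas the bound of~\cite{LWHY} is $q\ge92$. Expanding the symbols over a subfield gives binary MSR codes for all $n,k,d$ with $s^m\lceil\log_2(4sm)\rceil$ bits per node.

In the setting of~\cite{WTB,RSE}, where only systematic nodes are repaired, we obtain the following.

\begin{corollary}\label{cor:sys}
Let $r\ge2$ and $m\ge1$. Suppose that $q\ge2rm+r$, or that $q\ge(r+2)m+r$ and $r+2$ divides $q-1$. Then there is an explicit MDS code over $\bF_q$ with $r$ parities, $k=(r+1)m$ and $\ell=r^m$, whose systematic nodes satisfy the subspace condition, $rm$ of them with optimal access.
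\end{corollary}
\begin{proof}
Take $s=r$, $\sigma=1$, the labellings from the proof of Theorem~\ref{thm:main}, and all $(r+1)m$ nodes. At least $r$ elements $\mu_1,\ldots,\mu_r$ of $\bF_q$ are not labels. Add $r$ nodes to~\eqref{eq:code} with the matrices $\mu_1I,\ldots,\mu_rI$. The resulting code is MDS by Lemma~\ref{lem:tensor}, with the $\mu_j$ as one more list, so the new nodes can serve as parities. Scalar matrices preserve every subspace, and the three identities in the proof of Lemma~\ref{lem:code} give invariance and independence for the $S_{i,a}$.
\end{proof}

\section{Bounds on the Field Size and the Length}\label{sec:bounds}
In this section $d=n-1$, and $J$ is a set of nodes that satisfies the subspace condition in an MDS code over $\bF_q$. The first lemma is from~\cite{TWB}. We include its short proof.

\begin{lemma}\label{lem:intersection}
For every $T\subseteq J$, $\dim\bigcap_{j\in T}S_j\le\ell/r^{|T|}$.
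\end{lemma}
\begin{proof}
Let $j\in T$, $W=\bigcap_{i\in T}S_i$ and $W'=\bigcap_{i\in T\setminus\{j\}}S_i$. By invariance, $WA_{j,e}\subseteq W'$ for every $e$. By independence and a dimension count, the map $(v_e)_e\mapsto\sum_ev_eA_{j,e}$ is injective on $S_j^r$. So $r\dim W\le\dim W'$, and the claim follows by induction.
\end{proof}

The second part of the next theorem combines the bounds of~\cite{TWB} for access-optimal nodes and for diagonal matrices.

\begin{theorem}\label{thm:bounds}
Suppose that $J$ contains $rm$ access-optimal nodes, where $m\ge1$.
\begin{enumerate}
\item We have $q^{\ell/r^m}\ge k-m+1$. In particular, $q\ge k-m+1$ if $\ell=r^m$.
\item If $\ell=r^m$, then $|J|\le(r+1)m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $J_0$ be the set of these $rm$ nodes. Each $S_j$, $j\in J_0$, contains $\ell/r$ of the unit vectors. So on average a unit vector lies in $m$ of these subspaces.

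\emph{Part 1.} Choose $T\subseteq J_0$ of size $m$ with $W=\bigcap_{j\in T}S_j\ne0$. By Lemma~\ref{lem:intersection}, $z=\dim W\le\ell/r^m$. For $i\notin T$, invariance gives $z\times z$ matrices $B_{i,e}$ with $WA_{i,e}=B_{i,e}W$. A left null vector $(y_e)_e$ of $r$ block columns of $(B_{i,e})$ yields the left null vector $(y_eW)_e$ of the same block columns of~\eqref{eq:checks}. So any $r$ block columns of $(B_{i,e})$ are invertible.

We may assume $k>m$. The $B_{i,e}$ then define an MDS code of length $n-m$ with $Q^{k-m}$ codewords over an alphabet of size $Q=q^z$. Puncture it to length $k-m+2$, so that its distance is $3$. The sphere-packing bound gives $1+(k-m+2)(Q-1)\le Q^2$, that is, $Q\ge k-m+1$.

\emph{Part 2.} By Lemma~\ref{lem:intersection}, no unit vector lies in more than $m$ repair subspaces. So each lies in exactly $m$ of those from $J_0$, and spans their intersection. By invariance, all matrices of the remaining nodes $j_1,\ldots,j_h$ of $J$ are diagonal.

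Fix a coordinate $x$. For $0\le v\le h$, let $E_v$ be the span of the unit vectors whose diagonal entries agree with those at $x$ in every matrix of the nodes $j_1,\ldots,j_v$. The coordinate projection $\Pi_v$ onto $E_v$ is a polynomial in these matrices. Let $v<h$, $j=j_{v+1}$ and $S=S_j$. By invariance, $S\Pi_v\subseteq S\cap E_v$. The matrices $A_{j,e}$ preserve $E_v$, so the injectivity used in Lemma~\ref{lem:intersection} gives $\dim S\Pi_v\le\dim E_v/r$.

Each $A_{j,e}\Pi_{v+1}$ is a scalar multiple of $\Pi_{v+1}$. Hence independence gives $E_{v+1}=S\Pi_{v+1}=S\Pi_v\Pi_{v+1}$, and so $\dim E_{v+1}\le\dim E_v/r$. Since $E_h\ne0$, we get $r^h\le\ell$, that is, $h\le m$.
\end{proof}

The codes of Theorem~\ref{thm:main} with $d=n-1$ and $n=(r+1)m$, and those of Corollary~\ref{cor:sys}, attain Part 2. Part 1 requires $q\ge rm-r+1$ for the former and $q\ge rm+1$ for the latter. For fixed $r$ and large $m$ there are primes $q\equiv1\pmod{r+2}$ with $q=(1+o(1))(r+2)m$ that meet our hypotheses. So the field size is optimal in this class up to a factor $1+2/r+o(1)$. Part 1 also shows that over a fixed field the sub-packetization must exceed $r^m$ by a factor of order $\log(rm)$, and that the field size $m+1$ of the two-parity access-optimal code of~\cite{RSE} cannot be lowered under the subspace condition.

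\section{Smaller Sub-Packetization over a Larger Field}\label{sec:smaller}
A simplex serves $s+1$ nodes and multiplies the sub-packetization by $s$. When $s+1$ does not divide $n$, part of the last simplex is unused. We now replace it by smaller building blocks. No attempt is made here to minimize the field size.

\subsection{Codes from Repair Families}
The following is the notion of an MSR subspace family~\cite{AG}, without the requirement that the maps be invertible.

\begin{definition}
A \emph{repair family} of size $n$ and dimension $\ell$ consists of subspaces $S_1,\ldots,S_n\subseteq\bF_q^\ell$ of dimension $\ell/s$ and matrices $\Phi_{j,v}$, $j\in[n]$, $v\in[s]$, such that $S_i\Phi_{j,v}\subseteq S_i$ for $i\ne j$, and $\sum_vS_j\Phi_{j,v}=\bF_q^\ell$ for every $j$.
\end{definition}

The lines spanned by a simplex form a repair family of size $s+1$ and dimension $s$. For the line of $u_a$, take as maps the $s$ projections associated with the basis $\{u_b\}_{b\ne a}$. Placing two families in different tensor factors adds their sizes and multiplies their dimensions. A family is turned into a code by a generic choice of coefficients, as in~\cite{WTB,RKV}.

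\begin{lemma}\label{lem:lift}
Let $q$ be sufficiently large in terms of $n$ and $\ell$. A repair family of size $n$ and dimension $\ell$ over $\bF_q$ yields an $(n,k,d)$ MSR code with sub-packetization $\ell$ for all $k$ and $d=k+s-1<n$.
\end{lemma}
\begin{proof}
In~\eqref{eq:checks} take $A_{j,e}=z_{j,e}I+\sum_vz_{j,e,v}\Phi_{j,v}$ with indeterminate coefficients. The determinant of the block columns $j_0,\ldots,j_{r-1}$ is a nonzero polynomial, as is seen by setting $A_{j_e,e}=I$ and the other blocks to zero.

For $i\ne j$ write $S_jA_{i,e}=B_{i,e}S_j$, where $B_{i,e}$ is linear in the indeterminates. Let $D$ be the set of $r-s$ nodes that do not help in the repair of $j$. Multiplying~\eqref{eq:checks} by $S_j$ gives a square system in the unknowns $C_j$ and $S_jC_i$, $i\in D$, whose block row $e$ is $(S_jA_{j,e},\,(B_{i,e})_{i\in D})$. Set $A_{j,e}=\Phi_{j,e+1}$ for $e<s$, assign each of the other $r-s$ block rows to one node $i\in D$ with $A_{i,e}=I$, and set all remaining blocks to zero. The system becomes block diagonal and invertible. So its determinant is a nonzero polynomial too.

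If $q$ exceeds the degree of the product of all these determinants, some choice of coefficients in $\bF_q$ makes them all nonzero.
\end{proof}

\subsection{Two New Repair Families}
Two simplices give $2s+2$ subspaces in dimension $s^2$. Giving up three of them saves a factor $(s-1)/s$.

\begin{lemma}\label{lem:twisted}
Over every field there is a repair family of size $2s-1$ and dimension $s(s-1)$.
\end{lemma}
\begin{proof}
View vectors as $s\times(s-1)$ arrays. For $j\in[s]$, let $R_j$ consist of the arrays supported on row $j$. For $c\in[s-1]$, let $T_c$ consist of the arrays supported on column $c$ whose entries sum to zero. All these subspaces have dimension $s-1$.

For $R_j$ use the identity and, for each $j'\ne j$, the map that sends an array whose $j$th row is $y$ to the array with $y$ in row $j'$, $-y$ in row $j$, and zeros elsewhere. These maps send each of the other subspaces into itself, and the images of $R_j$ span all arrays.

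For $T_c$, fix a bijection $\pi_j\colon[s]\setminus\{j\}\to[s-1]$ for each row $j$. For $v\in[s]$, use the map that moves the entry in position $(j,c)$ to position $(j,\pi_j(v))$ for every $j\ne v$, and discards all other entries. It sends every $R_j$ into itself and annihilates $T_{c'}$ for $c'\ne c$. Any $s-1$ entries of a zero-sum column can be prescribed freely. So the image of $T_c$ consists of all arrays supported on $\{(j,\pi_j(v)):j\ne v\}$. As $v$ ranges over $[s]$, these sets partition the positions.
\end{proof}

One node can be added to a simplex at a cost well below a factor $s$.

\begin{lemma}\label{lem:half}
Let $t$ divide $s$, with $t^2\ge s$. Over every sufficiently large field there is a repair family of size $s+2$ and dimension $st$.
\end{lemma}
\begin{proof}
Let $X_0,\ldots,X_{s+1}$ be $t\times st$ matrices with indeterminate entries. Fix $j$, and list the matrices other than $X_j$ as $Y_0,\ldots,Y_s$. Suppose that the matrix with block rows $Y_1,\ldots,Y_s$ is invertible, and write $Y_0=-\sum_{a=1}^sG_aY_a$. Suppose that the $t\times t$ matrices $G_a$ are invertible, and let $P$ have the block rows $G_1Y_1,\ldots,G_sY_s$. Then $Y_a$ and $(u_a\otimes I_t)P$ have the same row space for every $a\in Z$. These row spaces are therefore preserved by the $s$ matrices
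\[
\Phi_{j,(i,i')}\triangleq P^{-1}(I_s\otimes E_{i,i'})P,\qquad i\in[s/t],\ i'\in[t],
\]
where $E_{i,i'}$ is a $t\times t$ matrix unit. This is defined because $s/t\le t$.

The determinant of the matrix with block rows $X_j\Phi_{j,(i,i')}$ is a rational function of the indeterminates. We exhibit a point at which it is defined and nonzero. Take $Y_a=u_a\otimes I_t$, so that $P=I$. Identify $\bF_q^s$ with $\bF_q^t\otimes\bF_q^{s/t}$, and let $X_j$ span
\[
\Bigl\{\ \sum_{i=1}^{s/t}y\otimes e_i\otimes f_i\ :\ y\in\bF_q^t\Bigr\},
\]
where $e_i$ and $f_i$ are the unit vectors of $\bF_q^{s/t}$ and $\bF_q^t$. Its image under $\Phi_{j,(i,i')}$ is $\bF_q^t\otimes e_i\otimes f_{i'}$, and these images span the whole space.

So for each $j$, the two invertibility assumptions and the independence condition hold outside the zero set of a nonzero polynomial, whose degree is bounded in terms of $s$. Over a large field one point avoids all $s+2$ zero sets.
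\end{proof}

\begin{theorem}\label{thm:smaller}
Let $1\le k<d<n$, $s=d-k+1$, $m=\lceil n/(s+1)\rceil$ and $\Delta=(s+1)m-n$. Over every sufficiently large field there are $(n,k,d)$ MSR codes with each of the following sub-packetizations.
\begin{enumerate}
\item $\ell=s^{m-j}(s-1)^j$, for every integer $j$ with $0\le j\le\min(\Delta/3,\,m/2)$.
\item $\ell=t\,s^{m-1}$, if $m\ge2$, $\Delta=s$, and $t$ is a divisor of $s$ with $t^2\ge s$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first part, combine $j$ families from Lemma~\ref{lem:twisted} with $m-2j$ simplices. The result has size $(s+1)m-3j\ge n$, and we keep $n$ of its subspaces. For the second, combine the family of Lemma~\ref{lem:half} with $m-2$ simplices. The result has size $(s+1)(m-1)+1=n$. In both cases apply Lemma~\ref{lem:lift}.
\end{proof}

Thus $\ell<s^m$ is possible whenever $m\ge2$ and $\Delta\ge3$. If $s$ is a square, $m\ge2$ and $n\equiv1\pmod{s+1}$, the saving is a factor of $\sqrt s$. For example, there is a $(16,12,15)$ MSR code with $\ell=128$, compared with $256$ from~\cite{LWHY} and $220$ from~\cite{DW,KWang}. We do not know whether the sub-packetizations of Theorem~\ref{thm:smaller} can be reached over fields of linear size.

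\end{document}
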